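\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kb}{\overline{k}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title[Reduction types of curves with irreducible Tate modules]{Reduction types of curves with absolutely irreducible\\ Tate modules over $p$-adic fields}
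\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konstantinou determined the genera of curves over a $p$-adic field whose Jacobians have absolutely irreducible $\ell$-adic Tate modules, for $\ell\ne p$. The stable reduction of such a curve has $N$ components of positive genus, all of the same genus $h$. For odd $p$, we determine exactly which pairs $(N,h)$ occur. The case $N=1$ classifies the genera of such curves with potentially good reduction. For every $p$, these genera have density zero.

We also show that every genus admitting a wildly ramified example admits one of Swan conductor one, which is already irreducible under inertia. For $p=2$, we realise every possible genus, tame or wild, by an explicit hyperelliptic curve. This completes the classification of hyperelliptic genera in all residue characteristics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
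\tableofcontents

\section{Introduction}

Let $K/\Q_p$ be a finite extension with residue field of cardinality $q$, and let $\ell\ne p$ be prime. If $C/K$ is a curve for which $V_\ell(\Jac(C))$ is absolutely irreducible, what can the stable reduction of $C$ be?

The possible genera are known. Building on necessary conditions of A'Campo \cite{AC}, Konstantinou \cite[Thm.~1.1]{Ko} proved that genus $g$ occurs with tame ramification exactly when $2g=\varphi(m)=\ord_m(q)$ for some $m\ge3$ prime to $p$, and with wild ramification exactly when $(p-1)\mid2g$. His general wild construction glues conjugates of a curve of small genus and smooths the result, so the genus grows through the number of components. We separate the contribution of the number of components from that of their genus.

\subsection{Jacobians and reduction types}
We say that $C$ has \emph{type $(N,h)$} if its geometric stable reduction is of compact type and has exactly $N$ components of positive genus, each of genus $h$. Such a curve has genus $Nh$, and it has potentially good reduction precisely when $N=1$. Every curve with absolutely irreducible Tate module has a type; see \S\ref{ssec:stable}.

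Write $q=p^d$. We call a pair $(a,b)$ of positive integers \emph{$q$-admissible} if
\[
a\mid b\qquad\text{or}\qquad \frac{p^a-1}{p^{\gcd(a,b,d)}-1}\ \Big|\ \frac{b}{\gcd(b,d)}.
\]
Let $\cG(q)$ be the set of positive integers $h$ satisfying one of the following:
\begin{itemize}
\item[(A)] $2h=(p^a-1)(\nu-1)$, where $a\ge1$ and $\nu\ne p$ is a prime with $\ord_\nu(q)=\nu-1$;
\item[(B)] $2h=(p^a-1)p^b$, where $(a,b)$ is $q$-admissible.
\end{itemize}
For odd $p$, the prime $\nu=2$ is always allowed in (A).

\begin{theorem}[=Corollary~\ref{cor:necessity}, Propositions~\ref{prop:tame} and~\ref{prop:wild}]\label{thm:main}
Let $p$ be odd and let $N,h\ge1$. A curve $C/K$ of type $(N,h)$ with absolutely irreducible Tate module exists with
\begin{itemize}
\item[\textup{(i)}] tame ramification if and only if $2h=\varphi(m)$ for some $m\ge3$ with $p\nmid mN$ and $\ord_{mN}(q)=2Nh$;
\item[\textup{(ii)}] wild ramification if and only if $h\in\cG(q^j)$ for some divisor $j$ of $N$.
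\end{itemize}
Part \textup{(i)} also holds for $p=2$.
\end{theorem}

For odd $p$, the set $\cG(q)$ contains $(p-1)/2$ and consists of multiples of it. Keeping only the product $Nh$ therefore recovers \cite[Thm.~1.1]{Ko}.

For $p=2$ our result on wild types is partial. We prove that $h$ satisfies (A) or that $2h=(2^a-1)2^b$, but we do not determine which of these values occur. The criterion in (ii) is false for $p=2$; see Remark~\ref{rem:two}.

\subsection{Potentially good reduction}
For odd $p$ and even $d$, \cite[Thm.~1.5]{Ko} excludes curves with potentially good reduction and absolutely irreducible Tate module in the genera strictly between $(p-1)/2$ and $p(p-1)/2$. Wild examples were known in genus $(p^a-1)/2$ \cite[Prop.~5.5]{Ko} and, for unramified $K$, in genus $p^b(p-1)/2$ by work of Chr\'etien and Matignon \cite{CM}. Taking $N=1$ gives the complete list for every residue degree.

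\begin{corollary}\label{cor:good}
Let $p$ be odd. The genera of curves over $K$ with potentially good reduction and wildly ramified, absolutely irreducible Tate module are exactly the elements of $\cG(q)$.
\end{corollary}

Unlike the list of all wild genera, this list depends on the residue field. For example, if $p=3$ and $d$ is even, then genus $13\cdot3^{13}$ occurs if and only if $13\nmid d$. The next statement includes $p=2$.

\begin{corollary}[=Corollary~\ref{cor:density}]
The number of $g\le X$ that occur as the genus of a curve over $K$ with potentially good reduction and absolutely irreducible Tate module is $O(X/\log X)$.
\end{corollary}

Thus, for almost all genera allowed by \cite[Thm.~1.1]{Ko}, a Jacobian with absolutely irreducible Tate module is never $K$-isogenous to the Jacobian of a curve with potentially good reduction.

\subsection{Conductors and hyperelliptic curves}
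The representations used in \cite{Ko} to reach all wild genera are induced from unramified extensions, over which they decompose. This can be avoided, and with the least possible wild ramification.

\begin{theorem}[=Propositions~\ref{prop:swan} and~\ref{prop:dyadic-wild}]\label{thm:swan}
Let $p$ be any prime, and let $g\ge1$ satisfy $(p-1)\mid2g$. There is a curve $C/K$ of genus $g$ whose Tate module has Swan conductor one and is absolutely irreducible as a representation of inertia.
\end{theorem}

For unramified $K$ and $g=p^b(p-1)/2$ with $b\ge1$, this follows from \cite{CM}. Representations of Swan conductor one are described in terms of Artin--Schreier curves in \cite{IT}.

For odd $p$, the hyperelliptic genera are classified in \cite[Thm.~1.3]{Ko} and have density zero. In the remaining residue characteristic, hyperellipticity imposes no restriction at all.

\begin{theorem}[=Propositions~\ref{prop:dyadic-wild} and~\ref{prop:dyadic-tame}]\label{thm:dyadic}
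Let $p=2$ and $g\ge1$.
\begin{itemize}
\item[\textup{(i)}] A hyperelliptic curve over $K$ of genus $g$ with tamely ramified, absolutely irreducible Tate module exists if and only if $2g=\varphi(m)=\ord_m(q)$ for some odd $m\ge3$.
\item[\textup{(ii)}] Write $2g=NQ$ with $N$ odd and $Q$ a power of $2$, and let $\pi$ be a uniformiser of $K$. The curve
\[
y^2+y=x(\pi x^N-1)^Q
\]
has genus $g$, and its Tate module is wildly ramified and absolutely irreducible.
\end{itemize}
\end{theorem}

\subsection{Methods and organisation of the paper}
After the preliminaries of \S\ref{sec:prelim}, we study a single wild component in \S\ref{sec:components}. It is an Artin--Schreier cover of the affine line, and a trace computation leaves only the two shapes of genus in (A) and (B). In the second case the quotients of degree $p$ are curves of van der Geer and van der Vlugt \cite{GV}. In \S\ref{sec:admissible} we determine the possible pairs $(a,b)$, using adjoints of additive polynomials and the linear analogue of Kneser's addition theorem.

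In \S\ref{sec:realisations} we lift twists of these covers to characteristic zero. The twisting parameters have such small poles that the computation in characteristic $p$ remains valid. This step is modelled on \cite{CM}, where the same ramification filtration is found for cyclic covers of degree $p$; see also \cite{Ch}. We then arrange for the induced representation to be irreducible and apply the smoothing lemma of \cite{Ko}. Residue characteristic two is treated in \S\ref{sec:dyadic}.

\subsection{Notation}
We fix a uniformiser $\pi$ of $K$ and normalise the valuation $v$ of $\overline K$ by $v(\pi)=1$, so that $v(p)\ge1$. The residue field of $\overline K$ is $\kb$, and we identify its elements with their Teichm\"uller lifts. We write $K^t$ for the maximal tame extension of $K$, and $P_K\subset I_K\subset G_K$ for the wild inertia, inertia and absolute Galois groups.

Curves are smooth, projective and geometrically connected, and an affine equation stands for its smooth projective model. We put $V(C)=V_\ell(\Jac(C))\otimes\overline\Q_\ell$. Dimensions of additive subgroups of $\kb$ are taken over $\F_p$. We fix an embedding $\F_p\hookrightarrow\overline\Q_\ell^\times$, by which homomorphisms to $\F_p$ become characters.

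\section{Reduction, additive polynomials and slopes}\label{sec:prelim}

\subsection{Stable reduction}\label{ssec:stable}
We recall some standard facts; see \cite{BL,DDM}. Consider the extensions of $v$ to $\overline K(C)$ whose residue fields are function fields of curves of positive genus over $\kb$. These curves $X_1,\dots,X_N$ are the normalised components of positive genus of the stable reduction. We call them the \emph{components} of $C$. Their genera add up to at most $g(C)$, with equality if and only if $\Jac(C)$ has potentially good reduction. In that case
\[
V(C)\cong V(X_1)\oplus\dots\oplus V(X_N),
\]
compatibly with the semilinear action of $G_K$ on the disjoint union of the $X_i$.

If $V(C)$ is irreducible, then $\Jac(C)$ has potentially good reduction \cite[Lem.~2.6]{Ko}. Hence $G_K$ permutes the components transitively, and
\begin{equation}\label{eq:induced}
V(C)\cong\Ind_{G_{K'}}^{G_K}V(X_1),\qquad [K':K]=N,
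\end{equation}
where $V(X_1)$ is irreducible under $G_{K'}$. We also use that an irreducible $\overline\Q_\ell$-representation of a local Galois group is multiplicity-free on inertia \cite[Lem.~2.1]{Ko}.

\begin{lemma}\label{lem:smoothing}
Let $K'/K$ have degree $N$. Let $C'/K'$ be a curve of genus $h\ge1$ with a rational point and potentially good reduction. Then there is a curve $C/K$ of type $(N,h)$ with $V(C)\cong\Ind_{G_{K'}}^{G_K}V(C')$.
\end{lemma}

\begin{proof}
Apart from the type, this is \cite[Lem.~6.9]{Ko}, where the argument is credited to the MathOverflow user NMarkovBlanket. For $N>1$, that proof attaches the conjugates of $C'$ to a projective line, contracted if $N=2$, to form a stable curve $\Gamma/K$. It then takes for $C$ any smooth curve sufficiently close to $\Gamma$ in a family. The reduction map $\overline M_{Nh}(\overline K)\to\overline M_{Nh}(\kb)$ is locally constant. We may therefore assume that $C$ has the same geometric stable reduction as $\Gamma$, which gives the type.
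\end{proof}

\subsection{Additive polynomials}\label{ssec:additive}
The ring $\kb[F^{\pm1}]$, with $Fc=c^pF$, acts on $\kb$ by $F(x)=x^p$. For $A\ne0$, the dimension of $\ker A$ is the difference between the largest and smallest exponents of $F$ in $A$. Every finite subgroup $S\subset\kb$ is the kernel of $L_S=\prod_{s\in S}(x-s)\in\kb[F]$. If $\ker B\subseteq\ker A$, then $A=A'B$ for some $A'$.

Let $A\mapsto A^*$ be the anti-involution fixing $\kb$ and sending $F$ to $F^{-1}$. There is a unique linear combination $\{x,y\}_A$ of monomials $x^{p^i}y^{p^j}$, with $i,j\in\Z$, such that
\[
\{x,y\}_A^p-\{x,y\}_A=yA(x)-xA^*(y).
\]
It restricts to a perfect pairing $\ker A\times\ker A^*\to\F_p$ \cite{El,Po}. Uniqueness gives
\begin{equation}\label{eq:rules}
\{x,y\}_{AB}=\{Bx,y\}_A+\{x,A^*y\}_B,\qquad \{x,y\}_{A^*}=-\{y,x\}_A.
\end{equation}
In particular, if $A\in\kb[F]$ is separable, the quotients of degree $p$ of a cover $A(y)=f(x)$ of the $x$-line are the covers $y_\lambda^p-y_\lambda=\lambda f(x)$, where $0\ne\lambda\in\ker A^*$ and $y_\lambda=\{y,\lambda\}_A$.

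We call $f\in\kb[x]$ \emph{quadratic} if $f=xR(x)+cx$ with $R\in\kb[F]$. Put $E=R+R^*$. Then
\[
f(x+u)-f(x)-f(u)=\{x,u\}_R^p-\{x,u\}_R+xE(u).
\]
Hence translation by $u$ lifts to the curve $y^p-y=f(x)$ if and only if $u\in\ker E$. By \eqref{eq:rules}, the commutator of lifts of $u$ and $u'$ is, up to a fixed sign, translation of $y$ by $\{u,u'\}_E$; cf.~\cite{GV}.

\subsection{Slopes}\label{ssec:slopes}
Let $\Omega/K^t$ be finite. Choose a finite extension $K_1/K$ with $K_1K^t=\Omega$, and put $G_\Omega^r=G_{K_1}^{e(K_1/K)r}$ for $r>0$, in the upper numbering. This filtration does not depend on $K_1$, and it is preserved by $G_K$ if $\Omega/K$ is Galois. The \emph{slope} of an irreducible representation of $G_\Omega$ is the largest $r$ for which $G_\Omega^r$ acts non-trivially, or $0$ if there is none. For $\Omega=K^t$ these are the usual slopes, whose sum, counted with dimensions, is the Swan conductor.

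We call $\gamma\in\Omega^\times$ \emph{primitive} if $v(\gamma)\notin p\,v(\Omega^\times)$. For $\gamma\in\Omega$ with $v(\gamma)>-1$, choose $t$ with $t^p-t=\gamma$. Reducing $\sigma(t)-t$ defines a character $\cL(\gamma):G_\Omega\to\F_p$. By Hensel's lemma, it is enough for $t$ to satisfy the equation modulo the maximal ideal. It follows that $\cL(\gamma+\gamma')=\cL(\gamma)\otimes\cL(\gamma')$. If $\gamma$ is primitive and $v(\gamma)<0$, then $\cL(\gamma)$ has slope $-v(\gamma)$; see \cite[Ch.~III, \S2]{FV}.

\section{Components with absolutely irreducible Tate modules}\label{sec:components}

In this section and the next, $X$ is a $G_K$-stable component of genus $h\ge2$ of some curve over $K$. We assume that $V=V(X)$ is irreducible and wildly ramified. Let $G\supset I\supset P$ be the images of the Weil group, inertia and wild inertia in the group of semilinear automorphisms of $X$. Then $G/I\cong\Z$, and the finite group $I$ acts faithfully on $V$ because $h\ge2$. In this section $p$ is arbitrary.

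\subsection{The Artin--Schreier structure}
Some power of a Frobenius lift is central in $G$ and is the Frobenius of a model of $X$ over a finite field. It acts on $V$ as a scalar, so $X$ is supersingular, as in \cite[Prop.~2.7]{Ko}. In particular, $X$ has $p$-rank zero.

A non-trivial subgroup of $I$ that is normal in $G$ has no invariants on $V$, so the quotient of $X$ by it is rational. For $P$, the Deuring--Shafarevich formula therefore reads
\[
|P|-1=\sum_O(|P|-|O|),
\]
where $O$ runs over the non-free orbits. Each summand is at least $|P|/2$. Hence $P$ fixes a single point $\infty$ and acts freely elsewhere.

Let $Z$ be a minimal non-trivial normal subgroup of $G$ contained in $P$. It is elementary abelian, of order $p^a$ say, and central in $P$. The curve $X\setminus\{\infty\}$ is an \'etale $Z$-cover of $\A^1$. The group $G/Z$ acts faithfully on $\A^1$ by semilinear affine maps. Its subgroup of translations is $U=P/Z$, which we regard as a subgroup of $\kb$.

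For $0\ne\psi\in\widehat Z=\Hom(Z,\F_p)$, the curve $X/\ker\psi$ has an equation $y^p-y=f_\psi(x)$. We normalise $f_\psi$ to be \emph{reduced}, meaning that all its exponents are prime to $p$. Then $\psi\mapsto f_\psi$ is linear, and the $\psi$-isotypic part $V_\psi$ has dimension $\deg f_\psi-1$. We write $G_\psi$ and $I_\psi$ for the stabilisers of $\psi$.

\begin{lemma}\label{lem:transitive}
The group $G$ is transitive on $\widehat Z\setminus\{0\}$, and $G_\psi$ acts irreducibly on $V_\psi$. Hence $n=\deg f_\psi-1$ is independent of $\psi\ne0$, and $2h=(p^a-1)n$.
\end{lemma}

\begin{proof}
The $\psi$ with $\deg f_\psi\le1$ form a proper $G$-stable subspace of $\widehat Z$, which is zero by minimality of $Z$. Thus every non-zero $\psi$ occurs in $V$, and Clifford's theorem applies.
\end{proof}

The next lemma is a variant of the bounds of Lehr and Matignon \cite{LM}. We include a direct proof.

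\begin{lemma}\label{lem:quadratic}
If $|U|\ge n$, then every $f_\psi$ is quadratic. In particular, $n$ is a power of $p$.
\end{lemma}

\begin{proof}
Write $f_\psi=\sum c_Mx^M$. Let $w$ be the largest base-$p$ digit sum of an exponent occurring in $f_\psi$, and suppose that $w\ge3$. Let $m$ be the largest such exponent with digit sum $w$. Write $m=1+p^i+\dots+p^j$ as a non-decreasing sum of $w$ powers of $p$, and put $m'=m-p^i$. Then $m'$ is prime to $p$, has digit sum $w-1$, and satisfies $pm'\ge p^{j+1}>m$.

Suppose that $x^{m'p^l}$ occurs in $c_M((x+u)^M-x^M)$. By Lucas' theorem $M$ has digit sum $w$, so $M\le m$ and $l=0$. The coefficient of $x^{m'}$ in the reduced form of $f_\psi(x+u)-f_\psi(x)$ is therefore
\[
\sum_{m'<M\le m}\binom M{m'}c_Mu^{M-m'}.
\]
This polynomial in $u$ has degree exactly $p^i$. It vanishes on $U$, since $P$ fixes $\psi$. Hence $|U|\le p^i<n$, a contradiction. So $w\le2$, which means that $f_\psi$ is quadratic.
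\end{proof}

\subsection{The two shapes of the genus}
Commutators in $P/\ker\psi$ define an alternating form $\omega_\psi$ on $U$. Let $U_\psi$ be its radical. The centre $Z_\psi$ of $P/\ker\psi$ is an extension of $U_\psi$ by $Z/\ker\psi$.

\begin{proposition}\label{prop:shapes}
Either $n=\nu-1$ for a prime $\nu\ne p$ with $\ord_\nu(q)=\nu-1$, or $n=p^b$ with $b\ge1$ and every $f_\psi$ is quadratic. In the second case, if $p$ is odd, one of the following holds:
\begin{itemize}
\item[\textup{(i)}] $\dim U=2b$;
\item[\textup{(ii)}] $\dim U=2b-1$, and for every $\psi\ne0$ we have $I_\psi=P$ and $\dim U_\psi=1$, and $Z/\ker\psi$ has no $G_\psi$-stable complement in $Z_\psi$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\psi\ne0$, and write $\dim U_\psi=s$ and $\dim U=2r+s$. Let $\Xi$ be the set of characters of $Z_\psi$ extending $\psi$. It is an affine space under $\widehat U_\psi$. Each $\chi\in\Xi$ is the central character of a unique irreducible representation of $P/\ker\psi$, which has dimension $p^r$.

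View $\chi$ as a character of the fundamental group of the affine line $\A^1/U_\psi$. By the Grothendieck--Ogg--Shafarevich formula, it occurs in $V$ if and only if its Swan conductor at infinity is at least two. Characters of $U_\psi$ have Swan conductor at most one, so every $\chi\in\Xi$ occurs. Hence $G_\psi$ is transitive on $\Xi$, and $n=p^{r+s}\mu$, where $\mu$ is the common multiplicity of these representations.

Write $I_\psi=P\rtimes T$, with $T$ cyclic of order $t$. Suppose first that $t=1$. Multiplicity one on inertia gives $\mu=1$. A generator of $G_\psi/P$ acts on $\Xi$ as an affine map of order $p^s$, and so gives a unipotent matrix of size $s+1$ and order $p^s$. For odd $p$ this forces $s\le1$. If $s=1$, a $G_\psi$-stable complement of $Z/\ker\psi$ would give a fixed point in $\Xi$, so there is none.

Suppose now that $t>1$. A non-trivial element $\tau\in T$ acts on $U\subset\kb$ by a scalar different from $1$. Thus $T$ has a unique fixed point in $\Xi$. This point is fixed by $G_\psi$, so $s=0$. Extend the corresponding representation of $P$ to a representation $H$ of $I_\psi$. Then
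\[
V_\psi|_{I_\psi}\cong H\otimes M,
\]
where $M$ is a multiplicity-free representation of $T$ of dimension $\mu$.

On $X/\ker\psi$, the element $\tau$ fixes $\infty$ and the $p$ points above its fixed point in $\A^1$. For $1\ne z\in Z/\ker\psi$, the element $\tau z$ fixes only $\infty$. All these fixed points are simple. The Lefschetz formula gives the traces $1-p$ and $1$, respectively, and hence $\tr(\tau\mid V_\psi)=-1$. The space $\End(H)$ is a direct sum of lines indexed by $U$, and $\tau$ preserves only the line of scalars. So $|\tr(\tau\mid H)|=1$, and therefore $|\tr(\tau\mid M)|=1$. Orthogonality of characters now gives
\[
\mu t=\mu^2+t-1,
\]
so that $\mu=1$ or $\mu=t-1$.

Whenever $\mu=1$, we have $n=p^{r+s}\le|U|$. If $n>1$, the assertions follow from Lemma~\ref{lem:quadratic} and the above. If $n=1$, then $\deg f_\psi=2$, so $p$ is odd and we take $\nu=2$.

It remains to treat $\mu=t-1>1$. Exactly one extension of $H|_P$ to $I_\psi$ is missing from $V_\psi$, and we may take it to be $H$. Its isomorphism class is then fixed by $G_\psi$, and $M$ is the sum of the non-trivial characters of $I_\psi/P$. The group $G_\psi$ permutes these transitively, acting through powers of $q$. Hence $t$ is a prime $\nu$ with $\ord_\nu(q)=\nu-1$. If $r=0$, then $n=\nu-1$.

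If $r>0$, then $\tr(\tau\mid H)=1$ gives $p^r\equiv1\pmod\nu$. Thus $|U|=p^{2r}\ge p^r(\nu-1)=n$, and Lemma~\ref{lem:quadratic} applies. Since $\nu-1$ is even and divides $n$, this can happen only for $p=2$.
\end{proof}

\begin{corollary}\label{cor:density}
For every $p$, the genera $g\le X$ of curves over $K$ with potentially good reduction and absolutely irreducible Tate module number $O(X/\log X)$.
\end{corollary}

\begin{proof}
In the tame case, $2g$ is the totient of a prime power by \cite[Thm.~1.1]{Ko}, and Chebyshev's bound applies. In the wild case we use Proposition~\ref{prop:shapes}. There are $O((\log X)^2)$ values $(p^a-1)p^b\le2X$. For the values $(p^a-1)(\nu-1)\le 2X$, each $a$ with $p^a\le\sqrt X$ contributes $O(X/(p^a\log X))$, and the remaining $a$ contribute $O(\sqrt X)$ in total.
\end{proof}

\section{Admissible pairs}\label{sec:admissible}

Throughout this section $p$ is odd. We show that the pair $(a,b)$ in Proposition~\ref{prop:shapes} is $q$-admissible.

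\subsection{Subspaces of finite fields}
For a non-zero finite subgroup $\Lambda\subset\kb$, let $\F_\Lambda$ be the field $\{\kappa\in\kb:\kappa\Lambda\subseteq\Lambda\}$. We call $\Lambda$ a \emph{$(q,a,b)$-space} if it has dimension $a$, the ratios of its non-zero elements lie in $\F_{p^b}$, and some map $\Phi:\lambda\mapsto\kappa\lambda^q$ preserves $\Lambda$ and is transitive on its $\F_\Lambda$-lines. After multiplying $\Lambda$ by a $(q-1)$th root of $\kappa$, we may assume that $\kappa=1$.

\begin{lemma}\label{lem:spaces}
A $(q,a,b)$-space exists if and only if $(a,b)$ is $q$-admissible.
\end{lemma}

\begin{proof}
Put $b_0=b/\gcd(b,d)$. Let $\Lambda$ be a $(q,a,b)$-space with $\F_\Lambda=\F_{p^c}$. Then $c$ divides $a$ and $b$. If $c=a$ we are done, so assume that $m=a/c\ge2$. The map $\Phi^{b_0}$ acts on $\Lambda$ as a scalar. Hence the number $(p^a-1)/(p^c-1)$ of lines divides $b_0$, and it suffices to prove that $c\mid d$. This is a special case of a result of Jones \cite{Jo}, and can be seen as follows.

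Let $t$ be the order of the $q$-power map on $\F_{p^c}$, and write $p^c=\rho^t$. The $\F_{p^c}$-linear map $\Phi^t$ commutes with $\Phi$, so its characteristic polynomial has coefficients in $\F_\rho$. The algebra $\F_\rho[\Phi^t]$ thus has at most $\rho^m$ elements, and $\Phi^t$ has order at most $(\rho^m-1)/(\rho-1)$ modulo scalars. Transitivity gives
\[
\sum_{i<m}\rho^{ti}\le t\sum_{i<m}\rho^i.
\]
If $t\ge2$, then $\rho\ge3$ gives $1+\rho^t>t(1+\rho)$ and $\rho^{ti}\ge t\rho^i$ for $i\ge2$. Hence $t=1$.

Conversely, if $a\mid b$, take $\Lambda=\F_{p^a}$. Otherwise put $c=\gcd(a,b,d)$, and let $\gamma$ generate $\F_{p^a}^\times$. Admissibility gives $\gamma^{b_0}\in\F_{p^c}$. Choose $\kappa\in\F_{p^b}$ whose norm to $\F_{p^b}\cap\F_q$ is $\gamma^{b_0}$. By independence of characters, the $\F_{p^c}$-linear map $\Phi(\lambda)=\kappa\lambda^q$ of $\F_{p^b}$ has minimal polynomial $x^{b_0}-\gamma^{b_0}$. As $\gamma$ is a root, $\F_{p^b}$ has an $\F_{p^c}[\Phi]$-submodule $\Lambda$ isomorphic to $\F_{p^a}$ with $\Phi$ acting as $\gamma$. Then $\Phi$ is transitive on $\Lambda\setminus\{0\}$.
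\end{proof}

\subsection{The quadratic case}
We use the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. For non-zero finite subgroups $S_1,S_2\subset\kb$, with $S_1S_2$ the span of their products, it states that
\begin{equation}\label{eq:kneser}
\dim S_1S_2\ge\dim S_1+\dim S_2-\dim\F_{S_1S_2}.
\end{equation}

\begin{proposition}\label{prop:admissible}
If $n=p^b$ with $b\ge1$, then $(a,b)$ is $q$-admissible.
\end{proposition}

\begin{proof}
Let $c_\psi$ be the leading coefficient of $f_\psi$. The map $\psi\mapsto c_\psi$ is linear and injective, and $G$ acts on its image $\Lambda$ by maps $\lambda\mapsto\kappa\lambda^{q^i}$. The element attached to $f_\psi$ in \S\ref{ssec:additive} is
\[
E_\psi=c_\psi F^b+\dots+c_\psi^{p^{-b}}F^{-b},
\]
and $U\subseteq\ker E_\psi$.

Suppose that the $E_\psi$ are left scalar multiples of one another. Comparing extreme coefficients shows that the ratios of the $c_\psi$ lie in $\F_{p^b}$. By Lemma~\ref{lem:transitive}, $\Lambda$ is then a $(q,a,b)$-space, and Lemma~\ref{lem:spaces} concludes. This covers case (i) of Proposition~\ref{prop:shapes}, where all $E_\psi$ have kernel $U$. We may therefore assume that case (ii) holds and that $a\ge2$.

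\emph{Step 1: an element acting as $-1$.} Put $\Gamma=G/P$, and let $\Gamma_0$ be the centraliser of $I/P$ in $\Gamma$. This is an abelian normal subgroup. The union of the $\Gamma_0$-isotypic components of $\widehat Z$ is $\Gamma$-stable, so by transitivity there is only one. Thus $\Gamma_0$ generates a field $\F$ in $\End(Z)$. Since $I_\psi=P$, the group $I/P$ embeds in $\F^\times$. Hence $\Gamma/\Gamma_0$ embeds in $\Gal(\F/\F_p)$ and has order dividing $a$. Also $\F\ne\F_p$, because scalars are not transitive when $a\ge2$.

The order of the image of $\Gamma$ in $\End(Z)$ is divisible by $p^a-1$, whose $2$-adic valuation exceeds that of $a$. So the image of $\Gamma_0$ in $\F^\times$ has even order and contains $-1$.

Let $\iota\in\Gamma$ be any element acting as $-1$ on $Z$. Its commutators lie in $I/P$ and act trivially on $Z$, so $\iota$ is central. Suppose that $\iota$ acts on some $U_\psi$ by an integer $\epsilon\not\equiv-1\pmod p$. Then the kernel of $\iota-\epsilon$ on $Z_\psi$ is a $G_\psi$-stable complement of $Z/\ker\psi$, which is excluded. Hence, for all $\psi\ne0$,
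\begin{equation}\label{eq:iota}
\iota|_{U_\psi}=-1,\qquad \omega_\psi(\iota u,\iota u')=-\omega_\psi(u,u').
\end{equation}

\emph{Step 2: the lines $U_\psi$ are not all equal.} Otherwise the centre $Z(P)$ is an extension of this common line by $Z$. Choose $\sigma\in\Gamma_0$ with image in $\F\setminus\F_p$, and let it act on the line by the integer $\epsilon$. The kernel of $\sigma-\epsilon$ on $Z(P)$ is a complement of $Z$. It is the only $\Gamma_0$-stable subgroup of order $p$ in $Z(P)$, and hence is $G$-stable. Its image in $Z_\psi$ is again an excluded complement.

\emph{Step 3: the case $a=2$.} An element of $I$ with linear part $-1$ on $\A^1$ would fix every $c_\psi$, since $p^b+1$ is even. This contradicts $I_\psi=P$, so $I/P$ has odd order. A Sylow $2$-subgroup of the image of $\Gamma$ in $\End(Z)$ is therefore cyclic. Its order is divisible by the $2$-part of $p^2-1$, so $-1$ is a $(p-1)$th power in it. Choosing $\iota$ to be a $(p-1)$th power, we obtain $\det(\iota\mid U)=1$.

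On the other hand, $U/U_\psi$ is symplectic of dimension $2b-2$, and \eqref{eq:iota} gives $\det(\iota\mid U)=(-1)^b$. Thus $a=2$ divides $b$.

\emph{Step 4: the case $a\ge3$.} Put $L=F^{1-b}L_U$. We can write $E_\psi=B_\psi^*L$, where $B_\psi\in\kb[F]$ is linear in $\psi$ and, for $\psi\ne0$, separable of degree one in $F$. Since $E_\psi=E_\psi^*=L^*B_\psi$, we have $B_\psi(U)\subseteq\ker L^*$. By \eqref{eq:rules},
\[
\omega_\psi(u,u')=\pm\{u,B_\psi u'\}_L\qquad(u,u'\in U).
\]
The pairing between $U$ and $\ker L^*$ is perfect, so $\ker B_\psi=U_\psi$.

Replace $\iota$ by $\iota^{p^i}$ for large $i$, so that it acts semisimply on $U$. Let $S$ and $S^+$ be its eigenspaces for $-1$ and $1$. By \eqref{eq:iota}, $\omega_\psi$ pairs $S/U_\psi$ perfectly with $S^+$, and $S$ is orthogonal to $(\iota-1)U$. Let $T\subseteq\ker L^*$ be the annihilator of $(\iota-1)U$. Then $\dim T=\dim S^+=\dim S-1$, and $B_\psi(S)=T$ for every $\psi\ne0$.

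It follows that $L_TB_\psi=\lambda_\psi L_S$ for scalars $\lambda_\psi$ depending linearly and injectively on $\psi$. Taking adjoints gives
\begin{equation}\label{eq:adjoint}
B_\psi^*L_T^*=L_S^*\lambda_\psi.
\end{equation}
Fix $\psi_0\ne0$, and put
\[
\Lambda'=\{\lambda_\psi/\lambda_{\psi_0}:\psi\in\widehat Z\},\qquad T'=\ker L_T^*,\qquad S'=\lambda_{\psi_0}^{-1}\ker L_S^*.
\]
Then $T'\subseteq\Lambda'T'\subseteq S'$, and $T'$ is a hyperplane in $S'$.

Suppose that $\Lambda'T'=T'$. For $0\ne\lambda\in\Lambda'$, the element $L_T^*\lambda$ has the same kernel and extreme exponents as $L_T^*$, so it is a left scalar multiple of $L_T^*$. By \eqref{eq:adjoint}, each $B_\psi$ is then a left scalar multiple of $B_{\psi_0}$. This contradicts Step~2.

Hence $\Lambda'T'=S'$. Since $\dim\Lambda'\ge3$, \eqref{eq:kneser} gives $\F_{S'}\ne\F_p$. The hyperplane $T'$ therefore spans $S'$ over $\F_{S'}$, so $\Lambda'S'\subseteq S'$. Now $L_S^*\lambda$ is a left scalar multiple of $L_S^*$ for every $\lambda\in\Lambda'$. By \eqref{eq:adjoint}, the $B_\psi^*$, and hence the $E_\psi$, are left scalar multiples of one another. This case was settled at the start of the proof.
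\end{proof}

\begin{corollary}\label{cor:necessity}
If $C/K$ has type $(N,h)$ and $V(C)$ is irreducible and wildly ramified, then $h\in\cG(q^j)$ for some $j\mid N$.
\end{corollary}

\begin{proof}
We have $V(C)^{P_K}=0$, so the representation $V(X_1)$ in \eqref{eq:induced} is wildly ramified. Let $j$ be the residue degree of $K'/K$. If $h\ge2$, apply Propositions~\ref{prop:shapes} and~\ref{prop:admissible} over $K'$. If $h=1$, an element of order $p$ acts non-trivially on a two-dimensional space with rational characteristic polynomial. Then $p=3$, and (A) holds with $a=1$ and $\nu=2$.
\end{proof}

\section{Realisations by Jacobians}\label{sec:realisations}

\subsection{The tame case}

\begin{proposition}\label{prop:tame}
Theorem~\ref{thm:main}\textup{(i)} holds for every $p$.
\end{proposition}

\begin{proof}
Suppose that $C$ has type $(N,h)$ and that $V(C)$ is tame and irreducible. Inertia acts through a cyclic group of some order $m'$ prime to $p$, as the sum of its faithful characters, and $\ord_{m'}(q)=\varphi(m')=2Nh$; see \cite{AC} and \cite[Lems.~2.1 and~2.5]{Ko}. The sum of the $V(X_i)$ over an inertia orbit has rational character, so there is only one orbit. The stabiliser of $X_1$ thus has order $m=m'/N$. It acts on $V(X_1)$ by faithful characters, without multiplicities and with rational character. Hence $2h=\varphi(m)$.

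Conversely, the stated condition forces $\ord_{mN}(q)=\varphi(mN)=N\varphi(m)$. So $(\Z/mN\Z)^\times$ is cyclic, and every prime factor of $N$ divides $m$. After halving $m$ if $m\equiv2\pmod4$, both $m$ and $N$ are powers of one prime $\nu$, with $(m,N)=(4,1)$ if $\nu=2$. Let $\varpi^N=\pi$, and consider $y^\nu=x^{m/\nu+1}-\varpi x$ over $K(\varpi)$. By \cite[\S6.1 and \S8]{Ko}, this curve has genus $h$ and potentially good reduction, and inertia acts as the sum of its tame characters of order $m$. On $I_K$, the induced representation is the sum of the characters of order $mN$, which Frobenius permutes transitively. Lemma~\ref{lem:smoothing} gives the required curve.
\end{proof}

\subsection{Lifting quotients of the Hermitian curve}
The following lemma holds for every $p$. The factor $\mu$ will be needed only in \S\ref{sec:dyadic}.

\begin{lemma}\label{lem:hermitian}
Let $Q=p^b>1$. Let $\Lambda\subset\kb$ have dimension $a\ge1$ and ratios in $\F_Q$. Let $\overline A\in\kb[F]$ be separable with $\ker\overline A^*=\Lambda$, and let $A(y)$ be obtained by taking Teichm\"uller lifts of its coefficients. Let $\Omega/K^t$ be finite, let $\mu\in1+s\mathcal O_\Omega[s]$, and let $\vartheta,\gamma\in\Omega$. Assume that $\vartheta$ is primitive, that $-Q<v(\vartheta)<0$ and that $v(\gamma)>-1$. Then the curve
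\[
A(y)=\vartheta s^Q(1+s)\mu(s)^Q+\gamma
\]
has a $G_\Omega$-stable component $X$ of genus $(p^a-1)Q/2$, at which $v(s)>0$. Moreover,
\[
V(X)\cong\bigoplus_{0\ne\lambda\in\Lambda}H_\lambda\otimes\cL(\lambda\gamma),
\]
where each $H_\lambda$ is an irreducible representation of $G_\Omega$ of dimension $Q$ and slope $-v(\vartheta)/Q$.
\end{lemma}

\begin{proof}
After multiplying the equation by a root of unity, we may assume that $\Lambda\subseteq\F_Q$. Then $\overline A\,\overline B=F^b-1$ for some $\overline B\in\kb[F]$, which we lift to $B$ in the same way. Choose $\tau\in\Omega$ with $\tau^{Q+1}=\vartheta$, and put $x=\tau s$. The equation becomes
\[
A(y)=x^{Q+1}+\tau x^Q+\gamma+\epsilon(x),\qquad \epsilon=(x^{Q+1}+\tau x^Q)(\mu^Q-1).
\]
Choose $u,w,w'\in\overline K$ with
\[
u^{Q^2}+u=-\tau,\qquad A(w)=-u^{Q+1},\qquad A(w')=\gamma,
\]
taking $w'=0$ if $\gamma=0$. Substitute
\begin{equation}\label{eq:substitution}
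x=u+x_1,\qquad y=y_1+w+w'-B(u^Qx),
\end{equation}
and give $\overline K[x_1,y_1]$ the Gauss valuation.

We have $v(u^{Q(Q+1)})=v(\vartheta)/Q>-1$ and $v(\gamma)>-1$. So every term in the expansions of $A(y)$ and $x^{Q+1}+\tau x^Q$ has valuation greater than $-1$. Modulo the maximal ideal we may therefore compute as in characteristic $p$. This gives
\[
A(y)\equiv A(y_1)-u^{Q+1}+\gamma+(u+\tau)x^Q+u^Qx,
\]
and hence $A(y)-x^{Q+1}-\tau x^Q-\gamma\equiv A(y_1)-x_1^{Q+1}$.

On the disc $v(x)\ge v(u)$ we have $v(s)\ge(1-Q^2)v(u)>0$, so
\[
v(\epsilon)\ge Q(Q+1)v(u)+\min\{1,\ Q(1-Q^2)v(u)\}\ge0.
\]
Thus $\epsilon$ reduces to a constant $\epsilon_0$ on the strictly smaller disc $v(x_1)\ge0$. We obtain the component
\[
X:\overline A(y_1)=x_1^{Q+1}+\epsilon_0,
\]
which has the stated genus.

Since $\tau$ is primitive, $[\Omega(u):\Omega]=Q^2$ and $[\Omega(u,w):\Omega(u)]=p^a$. By Hensel's lemma, the conjugates of $u$ are of the form $u+\xi$, where the reductions of the $\xi$ run once through $U=\ker(F^{2b}+1)$. Likewise the conjugates of $w$ over $\Omega(u)$ are indexed by $Z=\ker\overline A$. In particular, $X$ is $G_\Omega$-stable.

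Suppose that $\gamma=0$. By \eqref{eq:substitution}, $G_\Omega$ acts on $X$ through a central extension $P$ of the translations $U$ of $x_1$ by the translations $Z$ of $y_1$. The kernel of the action has fixed field $\Omega(u,w)$. The quotient of $X$ indexed by $\lambda$ has $E=\lambda(F^b+F^{-b})$ in the notation of \S\ref{ssec:additive}. As $\ker E=U$, its commutator form is non-degenerate. Each $Z$-isotypic part of $V(X)$ has dimension $Q$, and is therefore irreducible. These parts are the $H_\lambda$.

To find their slopes, descend $\Omega(u,w)/\Omega$ to a Galois extension $K_1(u,w)/K_1$, where $K_1\ni\tau$ is finite over $K$ and $K_1K^t=\Omega$. Put $n=-e(K_1/K)v(\tau)$, which is prime to $p$. In their respective fields, $u$ and $w$ have normalised valuations $-n$ and $-n(Q+1)$, and each differs from its other conjugates by units. Hence $K_1(u)/K_1$ has the single break $n$, and $K_1(u,w)/K_1(u)$ has the single break $n(Q+1)$; see \cite[Ch.~IV]{Se}. By Herbrand's theorem, the last non-trivial ramification subgroup of $P$ is $Z$, with upper break $n+nQ/Q^2$. Dividing by $e(K_1/K)$ gives the slope $-v(\vartheta)/Q$.

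For general $\gamma$, the action of $\sigma\in G_\Omega$ is composed with the translation of $y_1$ by the reduction of $w'-\sigma(w')$, which lies in $Z$. A lift of the polynomial $\{y,\lambda\}_{\overline A}$, evaluated at $w'$, solves $t^p-t=\lambda\gamma$ modulo the maximal ideal. The isotypic parts are therefore twisted by the characters $\cL(\lambda\gamma)$.
\end{proof}

\subsection{Wild realisations of every type}

\begin{proposition}\label{prop:wild}
Let $p$ be odd, and suppose that $h\in\cG(q^j)$ for some $j\mid N$. Then there is a curve $C/K$ of type $(N,h)$ such that $V(C)$ is irreducible and wildly ramified.
\end{proposition}

\begin{proof}
\emph{Step 1: the field and the curve.} In case (A) we may take $j=1$, and we put $\Lambda=\F_{p^a}$. In case (B) we take for $j$ the least divisor of $N$ such that $(a,b)$ is $q^j$-admissible. We put $Q=p^b$ and choose a $(q^j,a,b)$-space $\Lambda$ with $\kappa=1$. In both cases write $\F_\Lambda=\F_{p^c}$. The group $\Delta$ generated by $\F_{p^c}^\times$ and $\lambda\mapsto\lambda^{q^j}$ is transitive on $\Lambda\setminus\{0\}$. The polynomial $\overline A=L_\Lambda^*F^a$ lies in $\F_{q^j}[F^c]$ and satisfies $\ker\overline A^*=\Lambda$. Let $A$ be its lift.

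Write $N=jeM$, where $M$ is a power of $p$ and $p\nmid e$. Choose $\theta$ with $\theta^{e(p^c-1)}=\pi$, and put $\varpi=\theta^{p^c-1}$. If $M=1$, put $z=1$. Otherwise put $z=t^2$, where $t^M-t=\pi^{-1/2}$. Then $z(z^{(M-1)/2}-1)^2=\pi^{-1}$ and $v(z)=-1/M$. By Hensel's lemma the conjugates of $t$ lie in $K^t(t)=K^t(z)$ and have the form $\pm(t+\xi)$, with $\xi$ zero or a unit. Hence $\Omega=K^t(z)$ is Galois over $K$, and for $\sigma\in G_K$,
\begin{equation}\label{eq:z}
\sigma(z)=z\qquad\text{or}\qquad v(\sigma(z)-z)=v(z)/2.
\end{equation}

Let $K_j/K$ be unramified of degree $j$. The field $K'=K_j(\varpi,z)$ has degree $N$ over $K$. Put
\[
\eta=\begin{cases}1,&e\le2,\\1+\varpi^{-2},&e\ge3,\end{cases}\qquad \vartheta=z/\theta,\qquad \gamma=\eta\vartheta.
\]
The number $-v(\gamma)$ is at most $\frac13+\frac12$ if $e\le2$, at most $\frac15+\frac1{12}+\frac23$ if $e=3$, and at most $\frac13+\frac18+\frac12$ if $e\ge4$. Thus $v(\gamma)>-1$. Let $C'$ be the curve
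\[
\text{(A)}\quad A(y)=\theta^{-1}s^\nu+\gamma,\qquad\qquad\text{(B)}\quad A(y)=\vartheta s^Q(1+s)+\gamma.
\]
After multiplication by $\theta$, either equation has coefficients in $K'$ in the variables $s$ and $\theta y$. The degrees in the two variables are coprime. So $C'/K'$ has a rational point at infinity and genus at most $h$.

In case (A), the substitution $s=\theta^{1/\nu}x_1$, $y=y_1+w'$ with $A(w')=\gamma$ gives the component $\overline A(y_1)=x_1^\nu$, of genus $h$. In case (B), Lemma~\ref{lem:hermitian} gives a component of genus $h$. Thus $C'$ has genus $h$ and potentially good reduction, and $W=V(C')$ satisfies
\[
W|_{G_\Omega}\cong\bigoplus_{0\ne\lambda\in\Lambda}W_\lambda,\qquad W_\lambda=H_\lambda\otimes\cL(\lambda\gamma).
\]
In case (A), $H_\lambda$ is trivial of dimension $\nu-1$. In both cases its slopes are less than $-v(\vartheta)/2$, since $Q\ge3$.

\emph{Step 2: comparing conjugates.} Let $\sigma\in G_K$ induce the $q^i$-power map on $\kb$, with $i\in\Z$, and put $\zeta=\sigma(\theta)/\theta$. We claim that if $W_\lambda$ and the $\sigma$-conjugate of $W_{\lambda'}$ have a common constituent, then
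\begin{equation}\label{eq:claim}
\sigma(z)=z,\qquad \lambda'^{\,q^i}=\zeta\lambda,\qquad \zeta^2\in\F_{p^c}.
\end{equation}
Put $\delta=\lambda\gamma-\sigma(\lambda'\gamma)$. A common constituent forces $\cL(\delta)$ to have slope less than $-v(\vartheta)/2$. With $\lambda''=\lambda'^{\,q^i}/\zeta$, we have
\[
\delta=(\lambda-\lambda'')\vartheta+\bigl(\lambda-\lambda''\zeta^{-2(p^c-1)}\bigr)\vartheta\varpi^{-2}+\lambda''\sigma(\eta)\frac{z-\sigma(z)}\theta,
\]
where the middle term is omitted if $e\le2$. A difference of Teichm\"uller lifts is zero or a unit. By \eqref{eq:z}, the three terms are therefore zero or have the respective valuations
\[
v(z)-v(\theta),\qquad v(z)-(2p^c-1)v(\theta),\qquad \tfrac12v(z)+v(\eta)-v(\theta),
\]
and the last can be non-zero only if $M>1$. The value group of $\Omega$ is $\frac1M\Z_{(p)}$. So the non-zero terms are primitive, and their valuations are distinct and at most $v(\vartheta)/2$. By \S\ref{ssec:slopes}, all the terms must vanish. This proves \eqref{eq:claim}, whose last condition is automatic if $e\le2$.

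\emph{Step 3: $W$ is irreducible.} Taking $\sigma=1$ shows that distinct $W_\lambda$ have no common constituent. The group $G_{K'}$ permutes the elements $\lambda\gamma$, and hence the $W_\lambda$, through $\Delta$. In case (B) each $W_\lambda$ is irreducible, so $W$ is irreducible.

In case (A), $G_{K'(\theta)}$ stabilises $W_1$. The normalised valuation of $\theta$ in $K'(\theta)$ is $M$, which is prime to $\nu$. So inertia multiplies $x_1$ by all $\nu$th roots of unity. The quotient of the component by these multiplications is rational, so every inertia character in $W_1$ has tame part of order $\nu$. The residue field of $K'(\theta)$ is $\F_q$, so Frobenius permutes the $\nu-1$ possible tame parts transitively. As $\dim W_1=\nu-1$, both $W_1$ and $W$ are irreducible.

\emph{Step 4: the induced representation is irreducible.} By Mackey's criterion, it suffices to show that \eqref{eq:claim} implies $\sigma\in G_{K'}$. Since $\zeta^2\in\F_{p^c}$ and $q$ is odd, $\zeta\Lambda$ is $\Delta$-stable. It contains a non-zero element of $\Lambda^{q^i}$, and $\Delta$ is transitive on such elements. Hence $\Lambda^{q^i}=\zeta\Lambda$.

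It follows that some map $\lambda\mapsto\kappa\lambda^{q^{\gcd(i,j)}}$ preserves $\Lambda$. A power of it agrees with $\lambda\mapsto\lambda^{q^j}$ up to $\F_\Lambda^\times$, so it is transitive on lines. Lemma~\ref{lem:spaces} and the choice of $j$ give $j\mid i$. Thus $\zeta\Lambda=\Lambda$, so $\zeta\in\F_{p^c}$. Consequently $\sigma$ fixes $K_j$, $\varpi$ and $z$, as required.

Lemma~\ref{lem:smoothing} now provides $C$. Its Tate module is wildly ramified because $W$ is.
\end{proof}

\begin{remark}\label{rem:two}
Let $K=\Q_2$, and let $\Lambda$ be the kernel of the trace $\F_{2^9}\to\F_8$. Squaring has order nine on $\F_{2^9}$. Its cube satisfies $x^2+x+1=0$ on $\Lambda$, and so fixes no $\F_8$-line. Hence squaring is transitive on the nine lines. Steps 1--3 above apply to $\Lambda$ with $N=1$, $c=3$ and $Q=2^9$. They give a curve of genus $h=63\cdot2^8$ with potentially good reduction and absolutely irreducible Tate module. However, $h\notin\cG(2)$. The pair $(6,9)$ is not $2$-admissible, and (A) would require $\nu\equiv1\pmod8$, in which case $2$ is a square modulo $\nu$.
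\end{remark}

\subsection{Realisations of Swan conductor one}
Suppose that $C$ has genus $g$ and that every slope of $V(C)$ equals $1/(2g)$. Then $V(C)$ has Swan conductor one. An $I_K$-stable subspace $V'$ has Swan conductor $\dim V'/(2g)$, which is an integer by the Hasse--Arf theorem. Hence $V(C)$ is irreducible under inertia. For Theorem~\ref{thm:swan} it therefore suffices to control the slopes.

\begin{proposition}\label{prop:swan}
If $p$ is odd and $(p-1)\mid2g$, there is a curve $C/K$ of genus $g$ such that every slope of $V(C)$ is $1/(2g)$.
\end{proposition}

\begin{proof}
Write $2g=(p-1)NQ$, where $Q$ is a power of $p$ and $p\nmid N$. Choose $\theta$ with $\theta^{N(p-1)}=\pi$, and put $K'=K(\theta^{p-1})$. Let $C'$ be the curve
\[
y^p-y=\theta^{-1}s^Q(1+s)\quad\text{if }Q>1,\qquad y^p-y=\theta^{-1}(s^2+1)\quad\text{if }Q=1.
\]
As in Step~1 above, $C'$ is defined over $K'$, has a rational point, and has genus $(p-1)Q/2$ and potentially good reduction. Take $\Omega=K^t$. By Lemma~\ref{lem:hermitian} in the first case and \S\ref{ssec:slopes} in the second, all slopes of $V(C')$ equal $v(\theta)/Q=1/(2g)$. On $P_K$, the induced representation is a sum of conjugates of $V(C')$, so it has the same slopes. Apply Lemma~\ref{lem:smoothing}.
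\end{proof}

\section{Hyperelliptic curves in residue characteristic two}\label{sec:dyadic}

Let $p=2$. A curve $y^2+y=f(x)$ with $\deg f=2g+1$ has genus at most $g$. In each construction below we exhibit components whose genera add up to $g$. By \S\ref{ssec:stable}, the genus is then $g$ and these components determine the Tate module.

\subsection{Wild realisations}

\begin{proposition}\label{prop:dyadic-wild}
Let $2g=NQ$, with $N$ odd and $Q$ a power of $2$. The curve $C:y^2+y=x(\pi x^N-1)^Q$ has type $(N,Q/2)$, and every slope of $V(C)$ is $1/(2g)$. In particular, $V(C)$ has Swan conductor one and is irreducible under inertia.
\end{proposition}

\begin{proof}
For each $\theta$ with $\theta^N=\pi$, the substitution $x=\theta^{-1}(1+s)$ gives
\[
y^2+y=N^Q\theta^{-1}s^Q(1+s)\mu(s)^Q,\qquad \mu(s)=\frac{(1+s)^N-1}{Ns}.
\]
Apply Lemma~\ref{lem:hermitian} with $\Omega=K^t$, $\Lambda=\F_2$, $\vartheta=N^Q/\theta$ and $\gamma=0$. We obtain a component of genus $Q/2$ and slope $1/(NQ)$, at which $v(\theta x-1)>0$. Since $N$ is odd, the $N$ choices of $\theta$ give distinct components.
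\end{proof}

\subsection{Tame realisations}

\begin{proposition}\label{prop:dyadic-tame}
Theorem~\ref{thm:dyadic}\textup{(i)} holds.
\end{proposition}

\begin{proof}
Necessity follows from \cite[Thm.~1.1]{Ko}. Conversely, the condition forces $m$ to be a power of an odd prime $\nu$. Put $N=m/\nu$, so that $2g=N(\nu-1)$. If $N=1$, let $C$ be the curve $y^2+y=\pi x^\nu$. If $N\ge3$, let $C$ be the curve
\[
y^2+y=x(\pi^2x^N-1)^\nu-r^2-r,\qquad r=\pi^\nu x^{(m+1)/2}.
\]
The terms of degree $m+1$ cancel, so the right-hand side has degree $m-N+1=2g+1$.

Choose $\eta$ with $\eta^m=\pi$. If $N=1$, put $x=\eta^{-1}x_1$ and $y=y_1$. If $N\ge3$, put $x=\eta^{-2\nu}(1+\eta^2x_1)$ and $y=y_1-r$, which gives
\[
y_1^2+y_1=(1+\eta^2x_1)\left(\frac{(1+\eta^2x_1)^N-1}{\eta^2}\right)^\nu+2r(y_1-r).
\]
Here $v(r)=-1/N$ for the Gauss valuation, so $v(2r^2)>0$. In both cases the reduction is $y_1^2+y_1=x_1^\nu$, of genus $(\nu-1)/2$. The $N$ values of $\eta^\nu$ give distinct components, and their genera add up to $g$.

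These substitutions show that inertia acts on $V(C)$ through its cyclic quotient of order $m$. The subgroup of order $\nu$ stabilises each component. It fixes $y_1$ and multiplies $x_1$ by the $\nu$th roots of unity, so it has no invariants on $V(C)$. Hence only characters of order $m$ occur. Frobenius permutes these $\varphi(m)=2g$ characters transitively, so $V(C)$ is irreducible.
\end{proof}

\end{document}
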